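\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\renewcommand{\d}{{\rm d}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Mb}{M_{\rm b}}
\newcommand{\Me}{M_{\rm eff}}
\newcommand{\rmax}{\rho_{\rm max}}
\newcommand{\rNS}{\rho_{\rm NS}}
\newcommand{\rv}{\rho_{\rm v}}
\newcommand{\Kb}{\bar K}

\begin{document}

\begin{center}
{\Large \bf Self-accelerating asymmetric branes\\[2mm] without an initial singularity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip .5cm

\begin{abstract}
A tensionless 3-brane between two different five dimensional spacetimes can follow the standard cosmology from nucleosynthesis onwards and then accelerate. Padilla asked whether charged bulk black holes could also remove its initial singularity. We show that they can, and that charge is often unnecessary. In Einstein gravity we find the necessary and sufficient condition for a spatially flat brane, carrying ordinary matter, to bounce between neutral bulks of non-negative mass. The bounce takes place outside all bulk black holes, and the later expansion can be made to agree with the standard one to high accuracy, with an explicit error bound. If the brane also carries some hidden radiation, one side can be empty anti-de Sitter space, and we prove that the whole five dimensional spacetime is then causally geodesically complete. In Gauss-Bonnet gravity we construct charged and neutral bounces with no net dark radiation, at any prescribed density well below the bulk scale. Our results concern the background, and do not remove the known ghost of the late time vacuum.
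\end{abstract}

\newpage

\section{Introduction}

The standard cosmology has a difficulty at each end. At late times it needs a tiny vacuum energy to explain the observed acceleration~\cite{Riess,Perlmutter}. At early times it runs into a singularity. Braneworlds modify the Friedmann equation in both regimes, so one may hope to deal with the two together.

For the late universe, Padilla~\cite{Padilla} proposed a brane with no tension and no induced curvature, separating two bulks whose gravitational couplings differ. One keeps the interior of the first bulk and the exterior of the second. For suitable couplings the brane has $H^2\propto\rho$ back to nucleosynthesis, and ends in a de Sitter phase. These solutions still begin at infinite density. It was remarked in~\cite{Padilla} that the bulk masses were unlikely to help, because they act as dark radiation, and the question of whether charged Gauss-Bonnet black holes could give a bounce without spoiling the later evolution was left open. Subsequent work on asymmetric branes has concentrated on the infra-red~\cite{PadillaIR,CGP,Shtanov,OGP}. In particular, the de Sitter vacuum is now known to carry a ghost~\cite{KPS}, a point to which we return in section~\ref{Discussion}.

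Bouncing branes have a separate history. A charged bulk adds a negative $a^{-6}$ term to the Friedmann equation of a $\mathbb{Z}_2$ symmetric brane, and this can reverse a contraction~\cite{MP} (see~\cite{LNO} for branes in a charged Gauss-Bonnet bulk). Two obstacles were soon found. Kanti and Tamvakis~\cite{KT} showed that, with radiation on the brane and the nucleosynthesis bound imposed, the required charge exceeds the extremal value. Hovdebo and Myers~\cite{HM} showed that when the black hole does have horizons, this bounce lies behind the unstable Cauchy horizon. Other proposals use a timelike extra dimension~\cite{SS}, a Kalb-Ramond field with a negative mass parameter~\cite{DeRisi}, or a passage through a branch singularity of the bulk~\cite{Maeda}.

The work closest to ours is that of Sherpa and collaborators~\cite{Sherpa1,Sherpa2}. They study bounces in the dark bubble scenario~\cite{DB}, which also joins an interior to an exterior, and they find that a spherical shell in a charged bulk can turn around outside the horizons. The use of this orientation to avoid the Cauchy horizon is therefore theirs. However, a dark bubble has a tension, and its two Planck scales are equal. As we will recall, matter placed on such a shell enters the Friedmann equation with a negative coefficient.

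We will obtain bounces in which the brane has no tension, is spatially flat, and carries ordinary matter that gravitates with the usual sign. Each is followed by the standard expansion and then by self-acceleration. There are three main results.
\begin{itemize}
\item In the generalized Randall-Sundrum model of~\cite{Padilla}, with nothing added, positive bulk masses are enough for a bounce. Equation~(\ref{criterion}) says exactly when it happens, and~(\ref{error1}) bounds the departure from the standard cosmology.
\item With some hidden radiation on the brane, the interior can be empty. The five dimensional spacetime then contains no black hole, and all of its causal geodesics are complete.
\item The question of~\cite{Padilla} has a positive answer for both of the models that reproduce the standard cosmology there, and for a large class of other Gauss-Bonnet models. On the branch that admits black holes, the charge is below the extremal value and the bounce is far outside the event horizon. Both of the above obstacles are avoided.
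\end{itemize}

In section~\ref{Equations} we set up the equations and explain why the orientation of the two sides matters. Section~\ref{Einstein} treats the generalized Randall-Sundrum model exactly. Section~\ref{GB} includes charge and Gauss-Bonnet couplings, and section~\ref{Discussion} discusses what remains to be done.

\section{Equations of motion} \label{Equations}

We take the action of~\cite{Padilla} and add a bulk Maxwell field,
\be \label{action}
S=\sum_{i=1,2}\int_{\mathcal{M}_i}\d^5x\sqrt{-g}\left\{M_i^3\left(R-2\La_i+\al_i\mathcal{L}_{\rm GB}\right)-\tfrac14\mathcal{F}_{ab}\mathcal{F}^{ab}\right\}+S_{\rm bdy}+S_{\rm brane}.
\ee
Here $M_i>0$, $\mathcal{L}_{\rm GB}=R^2-4R_{ab}R^{ab}+R_{abcd}R^{abcd}$, and $S_{\rm bdy}$ contains the usual boundary terms~\cite{Myers}. The brane is the common boundary of $\mathcal{M}_1$ and $\mathcal{M}_2$. It has no tension, no induced curvature and no charge. We write $\Delta Z=Z_1-Z_2$, and often suppress the index $i$.

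\subsection{The bulk}

The solutions with flat spatial sections and electric field $Q/a^3$ are~\cite{BD,Wiltshire,CNO}
\be \label{metric}
\d s^2=-a^2V\d t^2+\frac{\d a^2}{a^2V}+a^2\d{\bf x}^2,
\ee
where $V(a)$ satisfies
\be \label{V}
V-2\al V^2=-\frac{\La}{6}-\frac{E}{M^3},\qquad E(a)=\frac{M^3\mu}{a^4}-\frac{j}{a^6},\qquad j=\frac{Q^2}{12}.
\ee
The mass per unit coordinate volume is $3M^3\mu$. The constants $\mu_1$ and $\mu_2$ are independent, whereas $j$ is the same on both sides because the brane is neutral.

The $(-)$ branch of~(\ref{V}) has $1-4\al V>0$, and includes Einstein gravity. The $(+)$ branch has $1-4\al V<0$. Horizons are zeros of $V$, so they only occur on the $(-)$ branch. We assume that each side is asymptotically anti-de Sitter, with
\be
V\to k^2>0\quad\textrm{as}\quad a\to\infty,\qquad A\equiv M^3(1-4\al k^2)\neq0 .
\ee

\subsection{The brane}

The brane follows a trajectory $(t_i(\tau),a(\tau))$, and has induced metric $-\d\tau^2+a^2\d{\bf x}^2$. With $H=\dot a/a$,
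\be \label{tdot}
\dot t_i=\frac{K_i}{aV_i},\qquad K_i=\sqrt{H^2+V_i}.
\ee
We set $\theta_i=1$ if $\mathcal{M}_i$ is the interior, $a\leqslant a(\tau)$, and $\theta_i=-1$ if it is the exterior. The junction condition~\cite{Davis,GW}, in the form given in~\cite{Padilla}, is
\be \label{junction}
\frac{\rho}{6}=G(H^2,E_1,E_2)\equiv\theta_1F_1+\theta_2F_2,\qquad F=M^3K\left[1+\frac83\al H^2-\frac43\al V\right].
\ee
A radial electric field carries no energy flux, so $a\rho'=-3(\rho+p)$, where a prime denotes $\d/\d a$. The remaining component of the junction conditions follows from this and~(\ref{junction}) when $H\neq0$, and by continuity at an isolated zero of $H$. We allow any smooth equation of state with $\rho>0$ and $0\leqslant p\leqslant\rho/3$. It follows that
\be \label{mono}
\rho\ \textrm{decreases to zero},\qquad \rho a^4\ \textrm{is non-decreasing},
\ee
as $a$ grows.

Equation~(\ref{V}) gives $\partial V/\partial E=-1/[M^3(1-4\al V)]$, and from~(\ref{junction}) we have $\partial F/\partial V=M^3(1-4\al V)/2K$. Therefore
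\be \label{derivs}
\frac{\partial F}{\partial H^2}=\frac{M^3(1+8\al H^2+4\al V)}{2K},\qquad \frac{\partial F}{\partial E}=-\frac{1}{2K}.
\ee
We define $\Me^2=\partial G/\partial H^2$. At fixed $E_i$ we have $\delta H^2=\delta\rho/6\Me^2$, so brane matter gravitates with the usual sign when $\Me^2>0$. Differentiating~(\ref{junction}) along the trajectory, we find
\be \label{Ray}
4\Me^2\dot H=-(\rho+p)+\sum_i\theta_i\frac{aE_i'}{K_i}.
\ee

This shows why the orientation matters. At the outer horizon of a black hole $V=0$ and $V'\geqslant0$, so $E'\leqslant0$. Since $a^7E'=6j-4M^3\mu a^2$, we must have $\mu\geqslant0$, and $E'\leqslant0$ everywhere further out. Now suppose that $\theta_1=\theta_2=1$ and $\Me^2>0$, and that each side is either empty or a black hole. Then $\dot H<0$ as long as the brane is outside the horizons, and it cannot bounce there. This is in line with the result of~\cite{HM}. In contrast, a positive mass on an exterior side makes a positive contribution to $\dot H$.

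The sign of $\Me^2$ also separates our setting from the dark bubble. There $\al_i=0$, $M_1=M_2$ and $\theta_1=-\theta_2=1$. A positive total energy density then requires $K_1>K_2$, and~(\ref{derivs}) gives $\Me^2<0$.

From now on we take $\theta_1=-\theta_2=1$, with couplings that admit a self-accelerating vacuum,
\be \label{vacuum}
G(H_0^2,0,0)=0,\qquad H_0>0,\qquad \Mb^2\equiv\Me^2(H_0^2,0,0)>0.
\ee
We write $\rho_\La=6\Mb^2H_0^2$ and $\Kb_i=\sqrt{H_0^2+k_i^2}$. We say that there is a {\it regular bounce} at $a_b>0$ if~(\ref{junction}) has a smooth solution $H^2(a)$ on $[a_b,\infty)$ such that
\begin{itemize}
\item $K_i>0$ and $\Me^2>0$ throughout;
\item $H^2$ has a simple zero at $a_b$, and is positive for $a>a_b$;
\item $H^2\to H_0^2$ as $a\to\infty$.
\end{itemize}
In that case $\ddot a=\frac12(a^2H^2)'$, with $a(0)=a_b$ and $\dot a(0)=0$, has a smooth even solution for all $\tau$. The universe contracts from de Sitter space, bounces, and expands towards de Sitter space. Both $H$ and $\dot H$ are bounded. Since $a\geqslant a_b$, the integrals $\int a\,\d\tau$ and $\int(1+J^2/a^2)^{-1/2}\d\tau$ diverge at both ends for any comoving momentum $J$, so the brane is null and timelike geodesically complete.

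\section{The generalized Randall-Sundrum model} \label{Einstein}

In this section there is no charge and no Gauss-Bonnet term, so that
\be
V_i=k_i^2-\frac{\mu_i}{a^4},\qquad \mu_i\geqslant0 .
\ee
Let $m_i=M_i^3$ and $D=m_1^2-m_2^2$. The self-accelerating models of~\cite{Padilla} have
\be \label{H0}
D>0,\qquad H_0^2=\frac{m_2^2k_2^2-m_1^2k_1^2}{D}>0 .
\ee
Thus $k_1<k_2$ and $m_1\Kb_1=m_2\Kb_2$. The junction condition is $m_1K_1-m_2K_2=\rho/6$.

\subsection{The condition for a bounce}

Consider the set
\be
I=\left\{a>0:\ V_1>0,\quad m_1^2V_2>m_2^2V_1\right\}.
\ee
Both inequalities are linear in $a^{-4}$ and hold at large $a$, so $I$ is an interval extending to infinity. A regular bounce must lie in $I$, because at $H=0$ the two inequalities express $K_1>0$ and $\Me^2>0$.

For $a\in I$ and $H^2\geqslant0$ we have
\be
m_1^2K_2^2-m_2^2K_1^2=DH^2+m_1^2V_2-m_2^2V_1>0 .
\ee
Hence $\Me^2>0$, and $G$ increases with $H^2$ from $G_0=m_1\sqrt{V_1}-m_2\sqrt{V_2}$ to infinity. The junction condition therefore has a solution $H^2\geqslant0$ precisely when $\rho/6\geqslant G_0$. This solution is unique and smooth, and tends to $H_0^2$ at large $a$. The sign of $\rho/6-G_0$ is the sign of
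\begin{align}
\Psi(a)&\equiv a^4\left(m_1\sqrt{V_1}+m_2\sqrt{V_2}\right)\left(\frac{\rho}{6}-G_0\right)\nonumber\\
&=\frac{\rho a^4}{6}\left(m_1\sqrt{V_1}+m_2\sqrt{V_2}\right)+DH_0^2a^4+\Delta(m^2\mu).
\end{align}
The first term is non-decreasing, by~(\ref{mono}) and $\mu_i\geqslant0$. So $\Psi'>0$ on $I$, and $\Psi\to\infty$. Any zero of $\Psi$ in $I$ is therefore unique and simple, and gives a simple zero of $H^2$. In other words, a regular bounce occurs exactly when $\Psi$ vanishes somewhere in $I$.

Suppose first that $k_1^2\mu_2\leqslant k_2^2\mu_1$. Then $V_2/k_2^2\geqslant V_1/k_1^2$, and~(\ref{H0}) gives $G_0<0$ on $I$. Thus $\Psi>0$ and there is no bounce.

Suppose instead that $k_1^2\mu_2>k_2^2\mu_1$. As $a$ decreases, $V_2$ now vanishes before $V_1$ does. It follows that $I=(a_c,\infty)$, where $m_1^2V_2=m_2^2V_1>0$ at $a_c$. Explicitly,
\be \label{ac}
a_c^4=\frac{m_1^2\mu_2-m_2^2\mu_1}{m_1^2k_2^2-m_2^2k_1^2},\qquad V_1(a_c)=m_1^2\,\frac{k_1^2\mu_2-k_2^2\mu_1}{m_1^2\mu_2-m_2^2\mu_1}.
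\ee
At this point $G_0=D\sqrt{V_1}/m_1$, and $\Psi$ has a zero in $I$ if and only if $\Psi(a_c)<0$.

We conclude that {\it there is a regular bounce if and only if}
\be \label{criterion}
k_1^2\mu_2>k_2^2\mu_1\qquad\textrm{\it and}\qquad \rho(a_c)<6D\sqrt{\frac{k_1^2\mu_2-k_2^2\mu_1}{m_1^2\mu_2-m_2^2\mu_1}} .
\ee
These are open conditions. The whole trajectory lies in $I$, where both $V_i$ are positive, so the brane never crosses a black hole horizon. Indeed, the neutral bulk solutions have no inner horizon at all.

\subsection{Recovering the standard cosmology} \label{standard}

We must check that~(\ref{criterion}) is compatible with nucleosynthesis. Let
\be
P=m_1K_2-m_2K_1=2K_1K_2\Me^2 .
\ee
The junction condition and $K_2^2-K_1^2=V_2-V_1$ are together equivalent to
\be \label{KP}
DK_1=\frac{m_1\rho}{6}+m_2P,\qquad DK_2=\frac{m_2\rho}{6}+m_1P,\qquad P^2=\frac{\rho^2}{36}+D(V_2-V_1).
\ee
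We want the root $P>0$, for which both $K_i$ are automatically positive. In the vacuum $P=P_0\equiv\sqrt{D(k_2^2-k_1^2)}$, and $\Mb^2=D^2/(2m_1m_2P_0)$. We also define
\be
\gamma=\frac{2m_1m_2}{m_1^2+m_2^2}<1,\qquad \rmax=6\gamma P_0,
\ee
so that $\rmax$ is the density that limits the standard regime in~\cite{Padilla}. Since $D\Kb_1=m_2P_0$,
\be \label{quarter}
6\Mb^2\Kb_1^2=\frac{m_1^2+m_2^2}{4m_1^2}\,\rmax>\frac{\rmax}{4}.
\ee

It is convenient to trade the two masses for constants $\nu$ and $C$, defined by
\be \label{masses}
\mu_i=\Kb_i^2\,\nu-\frac{C}{6\Mb^2}.
\ee
Then $\mu_2-\mu_1=(k_2^2-k_1^2)\nu$ and $\Delta(m^2\mu)=-DC/6\Mb^2$. Substituting~(\ref{KP}) into $H^2=K_1^2-V_1$ puts the exact Friedmann equation of~\cite{Padilla} in the form
\be \label{Friedmann}
6\Mb^2H^2=\rho_\La+\Gamma\rho-\frac{C}{a^4},\qquad \Gamma=\frac{\rho}{\rmax}+\sqrt{1-\frac{\nu}{a^4}+\frac{\gamma^2\rho^2}{\rmax^2}} .
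\ee
For $\nu\geqslant0$, and wherever the square root is real,
\be \label{Gammabound}
-\frac{\nu}{a^4}\leqslant\Gamma-1\leqslant\frac{2\rho}{\rmax}.
\ee

Only one combination of the masses, $C$, acts as dark radiation. The other, $\nu$, suppresses the gravitational effect of brane matter as $a^4$ approaches $\nu$. Once $\Gamma$ is small, a small amount of negative dark radiation is enough to stop the contraction. This effect lies outside the approximation $|\Delta\mu|/a^4\ll|\Delta k^2|$ that was used in~\cite{Padilla}.

To make this precise, choose any $a_b$, let $\rho_b=\rho(a_b)$, and suppose that $\delta$ satisfies
\be \label{delta}
\frac{2\rho_b}{\rmax}+\frac{\rho_\La}{\rho_b}<\delta\leqslant\frac12 .
\ee
Put $x=\rho_b/\rmax$ and $s=\delta-x-\rho_\La/\rho_b$, so that $x<1/4$ and $x<s<1/2$. We take
\be \label{choice}
C=\delta\rho_ba_b^4,\qquad \nu=\left(1+\gamma^2x^2-s^2\right)a_b^4 .
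\ee
Then $\frac34a_b^4<\nu<a_b^4$. The masses are positive, since $\mu_2>\mu_1$ and, by~(\ref{quarter}),
\be
\frac{6\Mb^2\mu_1}{a_b^4}>\frac{3}{16}\rmax-\frac18\rmax>0 .
\ee
At $a_b$ the square root in~(\ref{Friedmann}) equals $s$. This gives $P>0$, $\Gamma=\delta-\rho_\La/\rho_b$ and $H=0$. Hence $a_b\in I$ and $\Psi(a_b)=0$, so we have a regular bounce. For $a\geqslant a_b$, equation~(\ref{mono}) implies $C/a^4\leqslant\delta\rho$ and $\nu/a^4\leqslant\rho/\rho_b$, while $2\rho/\rmax<\delta$.

Using~(\ref{Gammabound}), we arrive at the following result. {\it For any $\rho_b$ and $\delta$ satisfying~(\ref{delta}), there are positive bulk masses for which the brane has a regular bounce at density $\rho_b$, and at all times}
\be \label{error1}
\left|6\Mb^2H^2-\rho_\La-\rho\right|\leqslant\left(\delta+\frac{\rho}{\rho_b}\right)\rho .
\ee

As in~\cite{Padilla}, we take $\Mb$ to be the observed Planck scale, $\rho_\La\sim10^{-12}~(\textrm{eV})^4$, and the density at nucleosynthesis to be $\rNS\sim10^{24}~(\textrm{eV})^4$. For example, let $\rmax=10^7\rNS$, $\rho_b=10^4\rNS$ and $\delta=10^{-2}$. Then $H^2$ has its standard value to about one per cent from nucleosynthesis onwards.

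\subsection{An empty interior} \label{empty}

In these solutions $\mathcal{M}_1$ contains a black hole, with the usual singularities behind its horizons. On the other side, the horizon and the singularity belong to the region that has been discarded. We can therefore get rid of every singularity by setting $\mu_1=0$.

In this case $C=6\Mb^2\Kb_1^2\nu=3m_2\mu_2/\Kb_2$. For $\mu_2>0$, the criterion~(\ref{criterion}) reduces to $\rho(a_c)<\rho_c\equiv6Dk_1/m_1$. Using $m_1^2k_2^2-m_2^2k_1^2=D(k_1^2+\Kb_2^2)$ in~(\ref{ac}), we find
\be \label{fc}
\frac{C}{a_c^4}=f_c\rho_c,\qquad f_c=\frac{\Kb_1}{2k_1}\left(1+\frac{k_1^2}{\Kb_2^2}\right).
\ee
So the brane bounces if and only if, at $a_c$, dark radiation cancels more than a fraction $f_c$ of its energy density. For $H_0\ll k_1$ we have $f_c\approx\frac12(1+M_2^6/M_1^6)$, and we assume that $f_c<1$. Note also that $f_c\rho_c>3D\Kb_1/m_1=6\Mb^2\Kb_1^2>\rmax/4$.

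This is a lot of dark radiation, but it can be offset by a hidden radiation component on the brane. Let
\be
\rho=\rv+\frac{C}{a^4},\qquad C=n\,\rNS\,a_{\rm NS}^4,
\ee
where the visible matter $\rv$ obeys our conditions on the equation of state, and $\rv(a_{\rm NS})=\rNS$. Suppose that
\be \label{ncond}
n>\frac{f_c}{1-f_c},\qquad 4(1+n)^2\rNS<\rmax .
\ee
The second inequality gives $n\rNS<f_c\rho_c$, so $a_c<a_{\rm NS}$. By~(\ref{mono}), $\rho(a_c)\leqslant(1+1/n)f_c\rho_c<\rho_c$, and there is a regular bounce. Moreover~(\ref{quarter}) gives $\nu/a^4<4\rho/\rmax$, so that $|\Gamma-1|\leqslant4\rho/\rmax$. Whenever $a\geqslant a_{\rm NS}$ we have $\rho\leqslant(1+n)\rv$, and therefore
\be \label{error2}
\left|6\Mb^2H^2-\rho_\La-\rv\right|\leqslant4(1+n)^2\frac{\rv^2}{\rmax}.
\ee
The right hand side is less than $\rv$, so the bounce precedes nucleosynthesis. The standard expansion is recovered when $(1+n)^2\rNS\ll\rmax$. For instance, if $M_1^3=2M_2^3$ then $f_c\approx5/8$, and $n=2$ is enough.

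\subsection{Completeness of the bulk} \label{complete}

We now show that this spacetime is free of singularities in the geodesic sense. We will use only that there is a regular bounce, that $\mathcal{M}_1$ is empty, that $V_2>0$ on $[a_b,\infty)$, and that $k_1<k_2$.

By~(\ref{tdot}), each $t_i(\tau)$ increases between finite limits $\pm t_i^\infty$, at which the brane reaches the anti-de Sitter boundary. Thus $\mathcal{M}_2$ is the region $|t|<t_2^\infty$, $a\geqslant a(\tau(t))$. For $\mathcal{M}_1$ we take the universal cover of anti-de Sitter space, and remove the region $|t|<t_1^\infty$, $a>a(\tau(t))$ from one Poincar\'e patch. The curvature invariants are bounded on both sides. A Poincar\'e patch is causally convex, so a causal curve that leaves the brane and returns to it stays within the coordinates~(\ref{metric}).

In Gaussian normal coordinates, the metric is Lipschitz across the brane. Such a metric has $C^1$ geodesics, in the sense of Filippov, for all initial data~\cite{Steinbauer}. Their tangents are locally Lipschitz, because the Christoffel symbols are locally bounded. Let $\lambda$ be the affine parameter of a geodesic, and let $S$ be the closed set of values of $\lambda$ at which it lies on the brane. We refer to the intervals between points of $S$ as excursions. On $S$ we write the tangent as
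\be
w=\omega\,u+v\,\hat n+w_\perp,
\ee
where $u$ is the comoving velocity, $\hat n$ is the unit normal pointing into $\mathcal{M}_2$, and $w_\perp$ lies along the spatial sections. At almost every point of $S$ we have $v=\d v/\d\lambda=0$. At these points the discontinuous Christoffel symbols drop out of the tangential equations, leaving the geodesic equations of the brane. In particular, $w^2$ is constant along the whole curve, and
\be \label{slide}
\frac{\d\omega}{\d\lambda}=-Hw_\perp^2\qquad\textrm{almost everywhere on }S.
\ee
During an excursion into $\mathcal{M}_i$, the energy $\mathcal{E}_i=a^2V_i\,\d t/\d\lambda$ is conserved. For a future directed causal geodesic, $|\d a/\d\lambda|\leqslant\mathcal{E}_i$, and at the brane
\be \label{energy}
\mathcal{E}_i=a\left(K_i\omega+Hv\right)>0,\qquad |v|\leqslant\omega .
\ee

Suppose that such a geodesic cannot be extended beyond a finite value $\lambda_*$. There are three possibilities.

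First, it may eventually stay on one side. In $\mathcal{M}_1$ it can be extended, because anti-de Sitter space is complete. In $\mathcal{M}_2$ we have $a\geqslant a_b$, and $V_2$ is bounded away from zero. Conservation of energy and momentum then bounds the derivatives of $t$, $a$ and ${\bf x}$. The position and the tangent have limits, and again the geodesic can be extended.

Second, $S$ may accumulate at $\lambda_*$ with $\tau$ bounded on $S$. Then $\tau$ has a limit, and by causality the curve converges to a point of the brane. Near that point the components of $w$ are bounded by a constant times $\d\tau/\d\lambda$, so the geodesic equation gives $|\d w/\d\tau|\leqslant\textrm{const}\,|w|$. By Gr\"onwall's inequality $w$ has a limit, and the geodesic can be extended.

Finally, we may have $\tau\to\infty$ on $S$. Here we need to show that repeated crossings cannot supply too much energy. At late times $H\to H_0$, $K_i\to\Kb_i$ and $aK_i'\to0$. We can therefore assume that $H>0$, that $K_1<K_2$, that $H/K_2$ is bounded by a constant less than one, and that each $aK_i$ increases with $\tau$. On $S$, define
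\be \label{f}
f=\omega+\frac{Hv}{K_2}=\frac{\mathcal{E}_2}{aK_2}=\frac{\mathcal{E}_1}{aK_1}-Hv\left(\frac1{K_1}-\frac1{K_2}\right).
\ee
The second expression shows that $f$ decreases over an excursion into $\mathcal{M}_2$. An excursion into $\mathcal{M}_1$ begins with $v\leqslant0$ and ends with $v\geqslant0$, so the third expression shows that $f$ decreases over that too. By~(\ref{slide}), $\d f/\d\lambda\leqslant0$ almost everywhere on $S$. Since $f$ is locally Lipschitz, its total change is the sum of its changes over the excursions and the integral of its derivative over $S$. Hence $f$ is non-increasing, and $\omega\leqslant f/(1-H/K_2)$ is bounded.

It now follows from~(\ref{energy}) that $\mathcal{E}_i\leqslant ca$ on $S$, for some constant $c$. Over an excursion of affine length $\ell$, $\ln a$ grows by at most $\ln(1+c\ell)\leqslant c\ell$. On $S$ itself its derivative is at most $c$. So $a$ remains bounded on $S$ as $\lambda\to\lambda_*$, which contradicts $\tau\to\infty$.

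The solution is time symmetric, so the same argument applies to the past. We conclude that {\it the five dimensional spacetime is null and timelike geodesically complete}.

\section{The Gauss-Bonnet models} \label{GB}

We now allow $\al_i\neq0$ and $j\neq0$. Fix a set of reference couplings, and a branch on each side, such that
\be \label{reference}
k_i>0,\qquad A_i\neq0,\qquad G(0,0,0)=0,\qquad \Me^2(0,0,0)>0 .
\ee
A slight detuning to $G(0,0,0)<0$ gives a self-accelerating vacuum~(\ref{vacuum}) with $H_0\ll k_i$. Both of the successful models in~\cite{Padilla} arise in this way, with $M_1^3k_1=M_2^3k_2$ and $k_1<k_2$ at the reference point. One is the model of section~\ref{Einstein}. The other is the stringy model, which has $\La_i=0$, $\al_1>\al_2>0$, and both sides on the $(+)$ branch, so that $k_i^2=1/2\al_i$.

In this section we measure $H$ and $k_i$ in units of $k_2$, and $M_i^3$ in units of $M_2^3$. The unit of energy density is then $M_2^3k_2$. By~(\ref{reference}) and the implicit function theorem, $H^2$ is an analytic function of $\rho$, $E_1$, $E_2$ and the couplings near the reference vacuum, with $V_i$, $K_i$ and $\Me^2$ all positive. The constants in our estimates can therefore be chosen independently of the small detuning. They will also be independent of the equation of state. From~(\ref{derivs}),
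\be \label{linear}
6\Mb^2H^2=\rho_\La+\rho+3\Delta\left(\frac{E}{\Kb}\right)+N,
\ee
where $N$ and its first derivatives vanish at $\rho=E_1=E_2=0$.

The same argument will serve for both of our constructions, so we give it first. We want a bounce at $a=1$, where the visible matter has a prescribed density $\rho_b$, with $\rho_\La\leqslant\rho_b\ll1$. By~(\ref{mono}),
\be \label{scaling}
a^{-4}\leqslant\rv/\rho_b\leqslant1\qquad\textrm{for}\quad a\geqslant1 .
\ee
Suppose that we have a family of backgrounds, depending continuously on $z\in[0,3\rho_b]$, such that for $a\geqslant1$
\be \label{form}
6\Mb^2H^2=\rho_\La+\rv-\frac{z}{a^q}+\mathcal{N},\qquad |\mathcal{N}|+|a\mathcal{N}'|\leqslant\frac{\rv^2}{8\rho_b},
\ee
where $q=6$ or $8$. At $a=1$, $H^2$ is positive for $z=0$ and negative for $z=3\rho_b$. We choose a value of $z$ at which it vanishes. Since $p_{\rm v}\leqslant\rv/3$,
\be
a^{1-q}\left(6\Mb^2a^qH^2\right)'=q\rho_\La+q\rv-3(\rv+p_{\rm v})+q\mathcal{N}+a\mathcal{N}'\geqslant2\rv-\rv>0 .
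\ee
The zero is therefore simple and $H^2>0$ for $a>1$, so we have a regular bounce. Equations~(\ref{scaling}) and~(\ref{form}) also give
\be \label{error3}
\left|6\Mb^2H^2-\rho_\La-\rv\right|\leqslant4\left(\frac{\rv}{\rho_b}\right)^{(q-4)/4}\rv .
\ee

\subsection{The charged bulk}

Let $k_1<k_2$ at the reference point, and let the brane carry only visible matter. We choose
\be \label{chargedchoice}
M_i^3\mu_i=\Kb_i\,\rho_b^{3/5},\qquad j=\frac{z}{3\Delta(1/\Kb)}.
\ee
The masses are positive, and they cancel in the linear term of~(\ref{linear}). The charge does not cancel. It contributes $-z/a^6$, and $j\geqslant0$ because $\Kb_1<\Kb_2$. By~(\ref{scaling}), the quantities $\rho$, $E_i$, $a\rho'$ and $aE_i'$ are all $O(\rho_b^{3/5}\rv/\rho_b)$. Hence
\be
|N|+|aN'|=O\left(\rho_b^{1/5}\,\frac{\rv^2}{\rho_b}\right),
\ee
and~(\ref{form}) holds with $q=6$ when $\rho_b$ is small enough.

Now suppose that $\mathcal{M}_1$ is on the $(-)$ branch. By~(\ref{V}), $V_1$ decreases smoothly from $k_1^2$ to zero as $E_1$ increases from zero to
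\be
E_h=M_1^3k_1^2\left(1-2\al_1k_1^2\right)>0 .
\ee
The function $E_1(a)$ has a single maximum, beyond which it decreases to zero. At $a^4=\Kb_1\rho_b^{3/5}/2E_h$ it equals $2E_h-O(\rho_b^{1/10})$, which exceeds $E_h$ for small $\rho_b$. The largest root of $E_1=E_h$ is therefore simple. It is a non-degenerate event horizon, at a radius $a_h$ with
\be
a_h^4\leqslant\Kb_1\rho_b^{3/5}/E_h\ll1 .
\ee

We can now answer the question of~\cite{Padilla}. {\it For any reference couplings~(\ref{reference}) with $k_1<k_2$, there is a $\rho_*>0$ with the following property. For all nearby self-accelerating couplings, and any $\rho_b$ between $\rho_\La$ and $\rho_*$, there are positive masses and a charge that give a regular bounce at density $\rho_b$. There is no dark radiation, and the relative error in the Friedmann equation is at most $4\sqrt{\rho/\rho_b}$. If the interior is on the $(-)$ branch, it is a non-extremal black hole, and the brane always stays outside its event horizon.}

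The obstruction of~\cite{KT} is absent because nucleosynthesis only constrains a weighted difference of the masses. Each mass can be large enough to put the charge behind a horizon. The instability of~\cite{HM} does not reach the brane, which never enters the black hole.

The bounce also occurs in the stringy model. However, the $(+)$ branch has no horizon, so its singularity at small $a$ has to be shielded in some other way, as it does in~\cite{Padilla}.

\subsection{The neutral bulk}

Now set $j=0$. For a fixed $\eta\in[0,1]$, we take
\be \label{neutralchoice}
E_1=\frac{\eta}{3}\Kb_1\,y,\qquad E_2=\frac13\Kb_2\,y,\qquad \rho=\rv+(1-\eta)y,\qquad y=\frac{y_b}{a^4},
\ee
with $y_b\geqslant0$. The term $(1-\eta)y$ is hidden radiation. All terms linear in $y$ cancel in~(\ref{linear}), so we go to the next order. In the vacuum,~(\ref{derivs}) gives $\partial^2F/\partial E^2=-1/(4A\Kb^3)$, and so
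\be \label{b}
6G(H_0^2,E_1,E_2)=(1-\eta)y+by^2+O(y^3),\qquad b=\frac1{12}\left(\frac{1}{A_2\Kb_2}-\frac{\eta^2}{A_1\Kb_1}\right).
\ee
Regarding $H^2$ as an analytic function of $\rv$ and $y$, we deduce that
\be
6\Mb^2H^2=\rho_\La+\rv-by^2+\mathcal{N},\qquad \mathcal{N}=c_1\rv^2+c_2\rv y+c_3y^3,
\ee
where $c_1$, $c_2$ and $c_3$ are analytic in $\rv$ and $y$. Suppose that $b>0$ at the reference point, and put $z=by_b^2$. Then $y=O(\rho_b^{1/2}\rv/\rho_b)$, so that $|\mathcal{N}|+|a\mathcal{N}'|=O(\rho_b^{1/2}\rv^2/\rho_b)$. For small $\rho_b$, equation~(\ref{form}) holds with $q=8$.

We conclude that {\it whenever $b>0$, there is a neutral regular bounce at any sufficiently small $\rho_b\geqslant\rho_\La$, and the relative error in the Friedmann equation is at most $4\rv/\rho_b$}. If the visible matter is radiation, we have
\be
6\Mb^2H^2=\rho_\La+\rv-\frac{\rv^2}{\rho_b}\left[1+O\left(\rho_b^{1/2}+\frac{\rho_\La}{\rho_b}\right)\right].
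\ee
This is the form found in loop quantum cosmology~\cite{APS}, and on branes with a timelike extra dimension~\cite{SS}. Here the extra dimension is spacelike.

Two cases deserve mention. For $\eta=0$ the interior is empty, and $b>0$ whenever $\mathcal{M}_2$ is on the $(-)$ branch. If also $k_1<k_2$, section~\ref{complete} applies, and the five dimensional spacetime is causally geodesically complete.

For $\eta=1$ there is no hidden radiation. Let both sides be on the $(-)$ branch. At the reference point, $\sigma=M^3k(1-\frac43\al k^2)$ takes the same positive value on each side, and
\be
Ak=\sigma\,\frac{1-4\al k^2}{1-\frac43\al k^2}
\ee
is a decreasing function of $\al k^2$. Therefore $b>0$ if and only if $\al_2k_2^2>\al_1k_1^2$. An asymmetry in the Gauss-Bonnet couplings then gives a bounce with no charge, no hidden matter and no dark radiation. Both couplings can be small and positive.

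\section{Discussion} \label{Discussion}

We have shown that the self-accelerating asymmetric brane need not begin with a singularity. A single solution of the five dimensional equations can contract from de Sitter space, bounce before nucleosynthesis, pass through the standard radiation and matter eras, and accelerate again. The brane has no vacuum energy or induced curvature, its matter satisfies $0\leqslant p\leqslant\rho/3$, and the bulk masses are non-negative.

All of our examples rest on the same fact. The interior and the exterior contribute to the Friedmann equation with opposite signs, so terms that scale like radiation can cancel, leaving behind terms that only matter at early times. In Einstein gravity this led to the exact criterion~(\ref{criterion}), and to solutions whose bulk is as free of singularities as the brane.

We used flat spatial sections to make it clear that curvature does not cause the bounce. For curved sections one replaces $H^2$ by $H^2+\kappa/a^2$ in~(\ref{junction}), which shifts $\dot a^2$ by a constant. Since $\dot a^2$ has one simple zero and grows without bound, the bounce survives a sufficiently small curvature of either sign.

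Some tuning remains. As in~\cite{Padilla}, the couplings must be adjusted to make $H_0$ small, and the example in section~\ref{standard} has $\rho_\La/\rmax\sim10^{-43}$. In addition, the integration constants must be chosen so that the net dark radiation is small. We have offered no dynamical reason for either choice.

More seriously, we have not shown that these solutions are stable. They avoid the Cauchy horizon instability of earlier brane bounces, but they approach the vacuum of~\cite{Padilla}, and inherit its problems. With an Einstein bulk, that vacuum has a ghost in the radion or in the helicity-0 graviton~\cite{KPS}. On the $(+)$ branch the bulk graviton is itself a ghost~\cite{BD}. Equation~(\ref{Ray}) shows that the exterior region, whose infinite volume is responsible for the first of these, is also what permits the bounce. Nor have we studied the growth of anisotropy during the contraction, or the perturbations of the hidden radiation, which cancels the dark radiation only at the level of the background. Whether the ghost can be removed while keeping the bounce remains open.

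\begin{thebibliography}{99}

\bibitem{Riess} A.~G.~Riess {\it et al.}, Astron.\ J.\ {\bf 116} (1998) 1009, astro-ph/9805201.

\bibitem{Perlmutter} S.~Perlmutter {\it et al.}, Astrophys.\ J.\ {\bf 517} (1999) 565, astro-ph/9812133.

\bibitem{Padilla} A.~Padilla, ``Cosmic acceleration from asymmetric branes,'' hep-th/0406157.

\bibitem{PadillaIR} A.~Padilla, ``Infra-red modification of gravity from asymmetric branes,'' hep-th/0410033.

\bibitem{CGP} C.~Charmousis, R.~Gregory and A.~Padilla, ``Stealth acceleration and modified gravity,'' arXiv:0706.0857.

\bibitem{Shtanov} Y.~Shtanov, V.~Sahni, A.~Shafieloo and A.~Toporensky, ``Induced cosmological constant and other features of asymmetric brane embedding,'' arXiv:0901.3074.

\bibitem{OGP} E.~O'Callaghan, R.~Gregory and A.~Pourtsidou, ``The cosmology of asymmetric brane modified gravity,'' arXiv:0904.4182.

\bibitem{KPS} K.~Koyama, A.~Padilla and F.~P.~Silva, ``Ghosts in asymmetric brane gravity and the decoupled stealth limit,'' arXiv:0901.0713.

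\bibitem{MP} S.~Mukherji and M.~Peloso, ``Bouncing and cyclic universes from brane models,'' hep-th/0205180.

\bibitem{LNO} J.~E.~Lidsey, S.~Nojiri and S.~D.~Odintsov, ``Braneworld cosmology in (anti)-de Sitter Einstein-Gauss-Bonnet-Maxwell gravity,'' hep-th/0202198.

\bibitem{KT} P.~Kanti and K.~Tamvakis, ``Challenges and obstacles for a bouncing universe in brane models,'' hep-th/0303073.

\bibitem{HM} J.~L.~Hovdebo and R.~C.~Myers, ``Bouncing braneworlds go crunch!,'' hep-th/0308088.

\bibitem{SS} Y.~Shtanov and V.~Sahni, ``Bouncing braneworlds,'' gr-qc/0208047.

\bibitem{DeRisi} G.~De Risi, ``Bouncing cosmology from Kalb-Ramond braneworld,'' arXiv:0711.3781.

\bibitem{Maeda} H.~Maeda, ``Gauss-Bonnet braneworld redux: a novel scenario for the bouncing universe,'' arXiv:1112.5178.

\bibitem{Sherpa1} K.~P.~Sherpa, R.~Pokhrel and T.~K.~Dey, ``Non-singular brane/bubble cosmologies in the presence of string cloud,'' arXiv:2601.10350.

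\bibitem{Sherpa2} K.~P.~Sherpa, R.~Pokhrel, I.~K.~P.~Chettri and T.~K.~Dey, ``Bouncing shellworld embedded in charged AdS spacetime,'' arXiv:2608.22855.

\bibitem{DB} S.~Banerjee, U.~Danielsson, G.~Dibitetto, S.~Giri and M.~Schillo, ``Emergent de Sitter cosmology from decaying anti-de Sitter space,'' arXiv:1807.01570.

\bibitem{Myers} R.~C.~Myers, Phys.\ Rev.\ D {\bf 36} (1987) 392.

\bibitem{BD} D.~G.~Boulware and S.~Deser, Phys.\ Rev.\ Lett.\ {\bf 55} (1985) 2656.

\bibitem{Wiltshire} D.~L.~Wiltshire, Phys.\ Lett.\ B {\bf 169} (1986) 36.

\bibitem{CNO} M.~Cveti\v{c}, S.~Nojiri and S.~D.~Odintsov, ``Black hole thermodynamics and negative entropy in de Sitter and anti-de Sitter Einstein-Gauss-Bonnet gravity,'' hep-th/0112045.

\bibitem{Davis} S.~C.~Davis, ``Generalised Israel junction conditions for a Gauss-Bonnet brane world,'' hep-th/0208205.

\bibitem{GW} E.~Gravanis and S.~Willison, ``Israel conditions for the Gauss-Bonnet theory and the Friedmann equation on the brane universe,'' hep-th/0209076.

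\bibitem{Steinbauer} R.~Steinbauer, ``Every Lipschitz metric has $C^1$-geodesics,'' Class.\ Quant.\ Grav.\ {\bf 31} (2014) 057001.

\bibitem{APS} A.~Ashtekar, T.~Pawlowski and P.~Singh, ``Quantum nature of the big bang: improved dynamics,'' gr-qc/0607039.

\end{thebibliography}

\end{document}
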